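# The maximal genus of curves on the three dimensional quadric: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of de Cataldo's theorem on the genus of integral curves of degree $d$ lying on an integral surface of degree $2k$ in a smooth quadric threefold. The main observation is that the generic conic section of the quadric carries no line bundle of odd degree. The argument gives the exact maximum and the extremal curves for all $d$ and $k$, as de Cataldo conjectured. It also corrects the original statement in two places.

## INTRODUCTION.

Let $Q_3\subset\mathbb P^4$ be a smooth quadric. *How large can the genus of an integral curve of degree $d$ be, if the curve lies on an integral surface of degree $2k$ in $Q_3$? Which curves attain the maximum?*

For surfaces in $\mathbb P^3$ the answer is due to Harris [JH]. It is closely related to the theorem of Gruson and Peskine [G-P], which Macrì and Schmidt [M-S] have reproved by wall-crossing. On the quadric, Arrondo and Sols ([A-S], §6) found a bound when $d>2k(k-1)$. De Cataldo ([dC], Theorem 1.4) treated all degrees, lowered the bound by one for most residues of $d$, and identified the extremal curves for a few residues. He conjectured the answer in general ([dC], Question A). We know of no other proof of his theorem. The recent estimates of [D-R-S] hold on any integral surface and give the correct terms in $d^2$ and $d$, but not the constant term.

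The proof in [dC] studies a general hyperplane section of the curve through two reformulations of the Uniform Position Principle. It then solves a discrete maximization problem in three separate cases. The resulting bound is usually too large, and a further argument is needed to lower it by one.

Here we cut with *generic* hyperplanes, whose coefficients are indeterminates, and work over the field that these generate. The section of the curve is then a single closed point, and every curve on the quadric surface is cut by one equation. This makes uniform position unnecessary. Moreover, the conic section has no line bundle of odd degree, which gives a stronger estimate for the growth of linear systems on it. One comparison of two sequences then proves the conjectured sharp bound, for all $d$ at once.

This contains the theorem of [dC], once two errors in its statement are corrected. The bound printed there is too small by one for one residue of $d$, and the type of the link must be adjusted when $d\le 2k(k-1)$. Counterexamples to the printed versions are given in (3.4).

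The invariants $\gamma_l$ and the inequality (2.1) belong to the method of Castelnuovo and Harris, as adapted in [dC]. The extremal class, its sequence $\hat\gamma$ and its genus are also taken from [dC]. Generic sections are a classical device (cf. [La]), and uniform position is avoided for space curves in [Bo]. Splitting a kernel bundle on $\mathbb P^1$ is a familiar technique from [G-L-P]. What appears to be new is the parity argument in Lemma 1.6, which strengthens the estimate that [dC] draws from Gieseker's lemma.

§1 states the theorem and proves three lemmas. §2 proves the bound. §3 classifies and constructs the extremal curves, and recovers the statement of [dC]. §4 records a question.

## 1. PRELIMINARIES.

We work over $\mathbb C$, except for the generic sections introduced below. We use freely Bertini's theorems, the splitting of vector bundles on $\mathbb P^1$, and the equality $\operatorname{Pic}Q_3=\mathbb Z\cdot\mathcal O(1)$. The homogeneous coordinate ring $R$ of $Q_3$ is factorial.

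We write a.C.M. for arithmetically Cohen–Macaulay. The *h-vector* of an a.C.M. curve $Y$ is the sequence $h_Y(l)$ for which the Hilbert series of $Y$ is $\sum h_Y(l)t^l/(1-t)^2$. It is also the first difference of the Hilbert function of any finite hyperplane section of $Y$. The empty curve counts as a.C.M., with h-vector zero.

**(1.1)** *Throughout, $C\subset Q_3$ is an integral curve of degree $d$, geometric genus $g$ and arithmetic genus $p_a$. It lies on an integral surface $S_k\in|\mathcal O_{Q_3}(k)|$.*

**(1.2) Definition.** Put
$$
s=\min\Big(k,\Big\lceil \frac d{2k}\Big\rceil\Big),\qquad n=\Big\lceil \frac d{2s}\Big\rceil,\qquad \epsilon=2sn-d .
$$
Let $\delta\in\{0,1\}$ be the residue of $\epsilon$ modulo 2, and put
$$
\Pi=\frac{d^2}{4s}+\frac{(s-3)d}{2}-\frac{(s-1)\,\epsilon\,(2s-\epsilon)}{4s}-\frac\delta4 .
$$

We have $0\le\epsilon\le 2s-1$. Also $d>2k(s-1)\ge 2s(s-1)$, so $n\ge s$. If $d>2k(k-1)$, then $s=k$. Otherwise $s<k$ and $n\le k$.

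**(1.3) Definition.** The class $\mathfrak S(d,k)$ consists of the smooth, projectively normal curves as in (1.1) that are linked, by a complete intersection of type $(s,n)$ on $Q_3$, to an a.C.M. curve of degree $\epsilon$ contained in a hyperplane.

**(1.4) Theorem.** *Let $d$ and $k$ be positive integers.*

(1.4.1) *Every curve as in* (1.1) *satisfies $g-1\le p_a-1\le\Pi$.*

(1.4.2) *The equality $g-1=\Pi$ holds if and only if $C\in\mathfrak S(d,k)$. This class is never empty.*

We now introduce the generic sections. Let $K=\mathbb C(u_0,\dots,u_4,v_0,\dots,v_4)$ be a field of rational functions in ten variables, and put $H=\sum u_ix_i$ and $H'=\sum v_ix_i$. In $\mathbb P^4_K$ define
$$
Q_2=Q_3\cap\{H=0\},\qquad Q_1=Q_2\cap\{H'=0\},\qquad \Gamma=C\cap Q_2 .
$$
These are a smooth quadric surface, a smooth conic, and a finite scheme of degree $d$, all over $K$. Let $A$ and $B=A/H'A$ be the homogeneous coordinate rings of $Q_2$ and $Q_1$. Then $A_l=H^0(\mathcal O_{Q_2}(l))$ and $B_l=H^0(\mathcal O_{Q_1}(l))$, and $\dim_K B_l=2l+1$ for $l\ge0$.

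**(1.5) Lemma.**

*(a) The $K$-schemes $\Gamma$ and $S_k\cap Q_2$ are integral.*

*(b) The groups $\operatorname{Pic}Q_2$ and $\operatorname{Pic}Q_1$ are generated by $\mathcal O(1)$. In particular, every line bundle on $Q_1$ has even degree.*

*(c) $Q_1$ misses every finite subscheme of $Q_2$ that is defined over $\mathbb C(u)$.*

*Proof.* Let $Z$ be one of $C$, $S_k$, $Q_3$. In $Z\times\mathbb A^{10}$, the equation $H=0$ defines a vector bundle $V$ over $Z$, and so do the two equations $H=H'=0$. Each scheme in (a) and (b) is the generic fibre of such a $V$ over $\mathbb A^{10}$. Since $V$ is integral, (a) follows.

For $Z=Q_3$, the variety $V$ is smooth and $\operatorname{Pic}V=\operatorname{Pic}Q_3$. A divisor on the generic fibre extends to $V$ by taking closures, which gives (b).

In (c), the geometric points have coordinates algebraic over $\mathbb C(u)$. The $v_i$ are algebraically independent over that field, so $H'$ vanishes at none of these points. ∎

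The next lemma is the key step.

**(1.6) Lemma.** *Let $j\ge0$ be an integer, and let $E\subseteq B_l$ be a base-point-free $K$-subspace of codimension at most $2j$. Then $B_1E$ has codimension at most $\max(0,2j-3)$ in $B_{l+1}$.*

*Proof.* Define a vector bundle $M$ on $Q_1$ by
$$
0\to M\to E\otimes\mathcal O_{Q_1}\to\mathcal O_{Q_1}(l)\to0 .
$$
Then $H^0(M)=0$, and the codimensions of $E$ and $B_1E$ are $b=h^1(M)$ and $b'=h^1(M(1))$.

Over $\overline K$ the conic is $\mathbb P^1$, and $\mathcal O_{Q_1}(1)$ becomes $\mathcal O_{\mathbb P^1}(2)$. Write $M_{\overline K}=\bigoplus\mathcal O_{\mathbb P^1}(-1-a_i)$, where $a_i\ge0$. Thus
$$
b=\sum a_i,\qquad b'=\sum\max(0,a_i-2),\qquad b-b'=\sum\min(a_i,2).
$$

Suppose that $b'>\max(0,2j-3)$. Then some $a_i$, say $a_1$, is at least 3. Hence
$$
2j-2\le b'\le b-2\le 2j-2 .
$$
Equality throughout forces $a_1=2j$ and $a_i=0$ for $i\ne1$. So $M(1)_{\overline K}$ is the sum of the negative line bundle $\mathcal O_{\mathbb P^1}(1-2j)$ and some copies of $\mathcal O_{\mathbb P^1}(1)$.

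The cokernel of the evaluation map $H^0(M(1))\otimes\mathcal O_{Q_1}\to M(1)$ is defined over $K$, and over $\overline K$ it becomes $\mathcal O_{\mathbb P^1}(1-2j)$. It is therefore a line bundle of odd degree on $Q_1$. This contradicts (1.5b). ∎

The extremal curves require one standard fact on linkage ([P-S], §1). *Let $X\subset\mathbb P^4$ be a complete intersection curve, and let $Y\subseteq X$ be an a.C.M. curve. Then $I_X:I_Y$ is the ideal of an a.C.M. curve $Y'$, with $I_X:I_{Y'}=I_Y$ and $\deg Y+\deg Y'=\deg X$.* One says that $Y$ and $Y'$ are linked by $X$. The following consequence is well known [D-G-O].

**(1.7) Lemma.** *If $X$ has h-vector $(c_0,\dots,c_m)$, with $c_m\neq0$, then $h_Y(l)+h_{Y'}(m-l)=c_l$ for all $l$.*

*Proof.* Modulo two general linear forms, the coordinate ring of $X$ becomes an Artinian complete intersection $G$. We have $\dim G_l=c_l$, and the pairings $G_l\times G_{m-l}\to G_m$ are perfect. The images of $I_Y$ and $I_{Y'}$ annihilate each other, so $h_Y(l)+h_{Y'}(m-l)\ge c_l$. Summed over $l$, both sides give $\deg X$, so equality holds for every $l$. ∎

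## 2. PROVING THE UPPER BOUND.

Let $I\subset A$ be the saturated ideal of $\Gamma$, and let $E_l$ be the image of $I_l$ in $B_l$. For $l\geq 0$ put
$$
\gamma_l=\dim_K B_l/E_l .
$$
Clearly $B_1E_l\subseteq E_{l+1}$. By (1.5c), $H'$ is a nonzerodivisor on $A/I$. Hence $\gamma$ is the first difference of the Hilbert function of $\Gamma$, and $\sum\gamma_l=d$.

**(2.1) Lemma** (Castelnuovo). *We have $p_a-1\le\sum(l-1)\gamma_l$. Equality holds if and only if $C$ is a.C.M., and in that case $\gamma$ is the h-vector of $C$.*

*Proof.* Let $T$ be the homogeneous coordinate ring of $C$ over $K$. It is a domain. The kernel $N$ of the surjection $T/HT\to A/I$ is the largest submodule of finite length of $T/HT$. Thus $N=0$ exactly when $T$ is Cohen–Macaulay. For $\lambda\gg0$,
$$
d\lambda+1-p_a=\dim T_\lambda=\sum_{l\le\lambda}\dim (T/HT)_l=\dim N+\sum_l(\lambda-l+1)\gamma_l .
$$
Therefore $p_a-1=\sum(l-1)\gamma_l-\dim N$. ∎

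**(2.2) Lemma.** *If $\gamma_p<\min(2p+1,2s)$, then $E_l$ is base-point-free for all $l\ge p$.*

*Proof.* Let $f\in I$ be a nonzero form of least degree $\theta$. We claim that $\theta\ge s$. Otherwise $\theta<k$, so $f$ does not vanish on $S_k\cap Q_2$, which is an integral curve of degree $2k$. Bézout's theorem then gives $d\le2k\theta\le2k(s-1)$, contrary to (1.2).

By (1.5a), $\Gamma$ lies on a prime component of the divisor of $f$. By (1.5b), this component is itself the divisor of a form. The minimality of $\theta$ shows that the divisor of $f$ is prime.

If $I_p=fA_{p-\theta}$, then
$$
\gamma_p\ge\dim B_p-\dim B_{p-\theta}=\min(2p+1,2\theta),
$$
against the hypothesis. So $p\ge\theta$ and $I_p\supsetneq fA_{p-\theta}$. The zero locus of $I_p$ is therefore a proper closed subset of the integral curve $f=0$, and hence is finite. Like $\Gamma$, it is defined over $\mathbb C(u)$, so it misses $Q_1$ by (1.5c). Thus $E_p$ is base-point-free, and so is $E_l\supseteq B_{l-p}E_p$. ∎

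**(2.3) The extremal sequence.** Put $m=s+n-1$. A complete intersection of type $(s,n)$ on $Q_3$ has h-vector $c$, where
$$
\sum c_lt^l=(1+t)(1+t+\dots+t^{s-1})(1+t+\dots+t^{n-1}).
$$
Since $n\ge s$, this means
$$
c_l=c_{m-l}=\min\big(2l+1,\ 2s,\ 2(m-l)+1\big)\qquad(0\le l\le m).
$$

A subscheme of length $\epsilon$ of a smooth conic has Hilbert function $\min(2j+1,\epsilon)$ for $j\ge 0$. Its first difference is
$$
\eta_j=\#\{\,i:\ 1\le i\le\epsilon,\ \lfloor i/2\rfloor=j\,\}.
$$
Thus $\eta_0\le1$, all $\eta_j\le2$, and $\eta_j=0$ unless $0\le j<s$. Define
$$
\hat\gamma_l=c_l-\eta_{m-l}.
$$
Then $\sum\hat\gamma_l=2sn-\epsilon=d$ and $\hat\gamma_l\le c_l$. Moreover,
$$
\begin{aligned}
\hat\gamma_l&=\min(2l+1,2s)&&\text{for }0\le l<n,\\
\hat\gamma_l&\ge\max\big(0,\,2(m-l)-1\big)&&\text{for }l\ge n.
\end{aligned}\tag{2.3.1}
$$
The symmetry of $c$ and the identity $\sum j\eta_j=\lfloor\epsilon^2/4\rfloor$ give
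$$
\sum(l-1)\hat\gamma_l=sn(m-2)-\epsilon(m-1)+\Big\lfloor\frac{\epsilon^2}4\Big\rfloor=\Pi .\tag{2.3.2}
$$
The last equality follows by substituting $n=(d+\epsilon)/2s$.

**(2.4) Proposition.** *We have $\sum(l-1)\gamma_l\le\Pi$, with equality only if $\gamma=\hat\gamma$.*

*Proof.* Suppose that $\gamma\ne\hat\gamma$. The two sequences have the same sum, so there is a least $p$ with $\gamma_p<\hat\gamma_p$. Then $p\le m$ and $\gamma_p<c_p$. By (2.2) and (1.6), for all $l\ge p$ and $j\ge0$,
$$
\gamma_l\le2j\quad\Longrightarrow\quad\gamma_{l+1}\le\max(0,2j-3).
$$

This has two consequences. First, taking $j=\lceil\gamma_l/2\rceil$ shows that $\gamma$ is nonincreasing from $p$ on. So $\gamma_l<\min(2l+1,2s)$ for $l\ge p$. Second, induction starting from $\gamma_p\le2(m-p)$ gives
$$
\gamma_l\le\max\big(0,\,2(m-l)-1\big)\qquad(l>p).
$$
By (2.3.1), these two estimates show that $\gamma_l\le\hat\gamma_l$ for every $l>p$. For $l<p$ we have $\gamma_l\ge\hat\gamma_l$, by the choice of $p$.

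Using (2.3.2) and $\sum(\hat\gamma_l-\gamma_l)=0$, we obtain
$$
\Pi-\sum(l-1)\gamma_l=\sum\Big(l-p+\frac12\Big)(\hat\gamma_l-\gamma_l).
$$
Every term on the right is nonnegative, and the term $l=p$ is positive. ∎

Since $g\le p_a$, (2.1) and (2.4) prove (1.4.1). Since $g=p_a$ exactly when $C$ is smooth, they also prove the following.

**(2.5) Corollary.** *We have $g-1=\Pi$ if and only if $C$ is smooth and a.C.M. with h-vector $\hat\gamma$.*

## 3. DISCUSSION: Which curves attain the bound? How does it compare with the earlier one?

In this section everything is over $\mathbb C$.

**(3.1) Claim.** *If $g-1=\Pi$, then $C\in\mathfrak S(d,k)$.*

*Proof.* By (2.5), $C$ is smooth and projectively normal, with h-vector $\hat\gamma$. After multiplication by $(1-t)^2$, the Hilbert series of $R$ has coefficients $2l+1$. For the quotient of $R$ by a nonzero form of degree $s$, the coefficients are $\min(2l+1,2s)$.

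The sequence $\hat\gamma$ agrees with the first of these for $l<s$ and is smaller at $l=s$. It agrees with the second for $l<n$ and is smaller at $l=n$, because $c_n=2s-1$. Hence the ideal of $C$ in $R$ has a nonzero element $f$ of least degree $s$, and it contains a form $f'$ of degree $n$ not divisible by $f$.

This ideal is prime, so $f$ is irreducible. As $R$ is factorial, $f$ and $f'$ cut a complete intersection. By (1.7), the residual curve $D$ is a.C.M. with h-vector $\eta$. It has degree $\epsilon$, and its Hilbert function in degree one is $2\eta_0+\eta_1\le4$. So $D$ lies in a hyperplane. ∎

**(3.2) Claim.** *If $C\in\mathfrak S(d,k)$, then $g-1=\Pi$.*

*Proof.* The residual curve $D$ lies on a hyperplane section of $Q_3$, which is a quadric of rank at least 3. A general hyperplane section of $D$ is therefore a scheme of length $\epsilon$ on a smooth conic. Since $D$ is a.C.M., its h-vector is $\eta$. By (1.7), that of $C$ is $\hat\gamma$, and (2.5) applies. ∎

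**(3.3) Claim.** *The class $\mathfrak S(d,k)$ is not empty.*

*Proof.* We use the usual construction of a general link. On a smooth hyperplane section $\Sigma\cong\mathbb P^1\times\mathbb P^1$ of $Q_3$, choose a smooth curve $D$ of bidegree $(a,b)=(\lceil\epsilon/2\rceil,\lfloor\epsilon/2\rfloor)$. It is empty if $\epsilon=0$. It is a.C.M., because $|a-b|\le 1$ gives $H^1(\mathcal O_\Sigma(l-a,l-b))=0$ for all $l$. Since $a,b\le s$ and $H^1(\mathcal O_{Q_3}(s-1))=0$, the sequence
$$
0\to\mathcal O_{Q_3}(s-1)\to\mathcal I_{D,Q_3}(s)\to\mathcal O_\Sigma(s-a,s-b)\to0
$$
shows that $\mathcal I_{D,Q_3}(s)$ is globally generated.

Let $S$ be the surface cut by a general section $f$ of this sheaf. It is smooth away from $D$, by Bertini's theorem. It is smooth along $D$ as well: the sections generate the twisted conormal bundle, which has rank two on a curve, so the image of a general one vanishes nowhere.

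Since $n\ge s$, the forms of degree $n$ through $D$ cut on $S$, residually to $D$, a base-point-free system. A general such form $f'$ therefore cuts $D+C$, where $C$ is smooth of degree $d$ and has no component in common with $D$. Being linked to $D$, the curve $C$ is a.C.M. In particular it is connected, hence integral and projectively normal.

It remains to find $S_k$. If $s=k$, take $S$. If $s<k$, then $n\le k$, and we consider the linear system $fR_{k-s}+f'R_{k-n}$. Its base locus is the curve $C\cup D$, and it embeds $Q_3\setminus S$. By Bertini's theorems its general member is integral. ∎

The three claims prove (1.4.2), and Theorem 1.4 follows.

**(3.4) The statement of [dC].** Our triple $(s,n,\epsilon)$ is the triple $(k,n_0,\epsilon)$ of [dC] when $d>2k(k-1)$. In the other range, our $(s,\epsilon)$ is the pair $(\theta_0,\epsilon')$ of [dC]. Put $r=\min(\epsilon,2s-\epsilon)$. All branches of the functions $\pi$ and $\pi'$ of [dC] are then given by one formula:
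$$
\pi=\frac{d^2}{4s}+\frac{(s-3)d}2-\frac{r^2}{4s}-\frac{r(s-r)}2 .
$$
Theorem 1.4 of [dC] makes three assertions:

- $g-1\le\pi-\Xi$, where $\Xi=0$ for $\epsilon\in\{0,1,2,2s-1\}$ and $\Xi=1$ otherwise;
- this bound is sharp for $\epsilon\in\{0,1,2,3,2s-2,2s-1\}$;
- for $\epsilon\in\{0,1,2,2s-1\}$, the extremal curves are exactly those of $\mathfrak S(d,k)$.

Since $\epsilon(2s-\epsilon)=r(2s-r)$ and $r\equiv\epsilon \pmod 2$, we find
$$
\pi-\Pi=\frac{r^2-2r+\delta}4=\Big\lfloor\frac{(r-1)^2}4\Big\rfloor .
$$
This is $0$ for $r\le2$, is $1$ for $r=3$, and is at least $2$ for $r\ge4$. So all three assertions follow from (1.4), subject to two necessary corrections.

*(i) For $\epsilon=2s-2$ and $s\ge3$, the value of $\Xi$ must be $0$.* Here $r=2$, so $\pi=\Pi$ is attained. For example, let $k=3$ and $d=14$, so that $\epsilon=4$ and $\pi=15$. Two general cubics link an elliptic quartic on $Q_3$ to a smooth curve with h-vector $(1,3,5,4,1)$ and genus $16$. The printed bound would require $g\le15$. Formula (3.5.1) of [dC] also gives genus $16$ for this curve.

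*(ii) For $d\le2k(k-1)$, the link must have type $(s,n)$.* In [dC] the type is given as $(s,k)$, still with a residual curve of degree $\epsilon$. When $n=k$ this is Definition 1.3. When $n<k$ the degrees do not add up, and the class as printed is empty. For example, a conic is extremal for $d=2$ and $k=3$, where $s=1$ and $\epsilon=0$, but it is not a complete intersection of type $(1,3)$.

Theorem 1.4 also settles the residues left open in [dC]. With the class read as in (1.3), the answer to Question A of that paper is yes.

## 4. A REMAINING QUESTION.

In §2 the surface $S_k$ serves only to show that $I_l=0$ for $l<s$. Now let $s$ be any positive integer with $d>2s(s-1)$, and define $n$, $\epsilon$ and $\Pi$ from $d$ and $s$ as in (1.2). The same proof gives $p_a-1\le\Pi$ for every integral curve of degree $d$ on $Q_3$ whose generic hyperplane section lies on no member of $|\mathcal O_{Q_2}(s-1)|$. It does not decide the following.

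**Question.** *Does this bound still hold if one assumes only that the curve itself lies on no member of $|\mathcal O_{Q_3}(s-1)|$?*

## BIBLIOGRAPHY

[A-S] Arrondo, E. – Sols, I., On congruences of lines in the projective space, Mém. Soc. Math. France 50 (1992).

[Bo] Bonacini, P., Hilbert functions of decreasing type in positive characteristic, Rend. Sem. Mat. Univ. Pol. Torino 67 (2009), 41–53.

[dC] de Cataldo, M. A. A., The genus of curves on the three dimensional quadric, Nagoya Math. J. 147 (1997), 193–211. Statements and numbering are cited from arXiv:alg-geom/9608019.

[D-G-O] Davis, E. D. – Geramita, A. V. – Orecchia, F., Gorenstein algebras and the Cayley–Bacharach theorem, Proc. Amer. Math. Soc. 93 (1985), 593–597.

[D-R-S] Di Gennaro, V. – Rapagnetta, A. – Sabatino, P., On the genus of a curve in a projective 3-fold, arXiv:2601.17852 (2026).

[G-L-P] Gruson, L. – Lazarsfeld, R. – Peskine, C., On a theorem of Castelnuovo, and the equations defining space curves, Invent. Math. 72 (1983), 491–506.

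[G-P] Gruson, L. – Peskine, C., Genre des courbes de l'espace projectif, in Algebraic Geometry (Tromsø, 1977), Springer LNM 687 (1978), 31–59.

[JH] Harris, J., The genus of space curves, Math. Ann. 249 (1980), 191–204.

[La] Laudal, O. A., A generalized trisecant lemma, in Algebraic Geometry (Tromsø, 1977), Springer LNM 687 (1978), 112–149.

[M-S] Macrì, E. – Schmidt, B., Derived categories and the genus of space curves, Algebr. Geom. 7 (2020), 153–191.

[P-S] Peskine, C. – Szpiro, L., Liaison des variétés algébriques I, Invent. Math. 26 (1974), 271–302.
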